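\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem,xspace}
\usepackage[a4paper,margin=28mm]{geometry}

\setenumerate[1]{label=(\roman*)}

\newcommand{\nCSP}{\mbox{\sf \#CSP}\xspace}
\newcommand{\nBIS}{\mbox{\sf \#BIS}\xspace}
\newcommand{\nSAT}{\mbox{\sf \#SAT}\xspace}
\newcommand{\nDIFF}{\mbox{\sf \#DIFF}\xspace}
\newcommand{\downsets}{\textsc{\#Downsets}\xspace}
\newcommand{\Implies}{\mathop{\mathsf{Implies}}}
\newcommand{\redAP}{\leq_{\mathrm{AP}}}
\newcommand{\equalAP}{=_{\mathrm{AP}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\poly}{\mathop{\mathrm{poly}}}
\newcommand{\Order}{\mathrm{Order}}
\let\epsilon=\varepsilon

\newcommand{\prob}[3]{\begin{description}[font=\normalfont\itshape,itemsep=0pt]
\item[Name.]#1\item[Instance.]#2\item[Output.]#3\end{description}}

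\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{An approximation threshold for monotone \nCSP\\ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the domain must be before monotone counting
constraint satisfaction becomes approximable. An instance is a system of
constraints $x_j-x_i\le b$ on $n$ integer variables, with one variable fixed
and all numbers in unary. Its \emph{width} $s$ is the smallest range of any
difference $x_j-x_i$. Systems of width~$1$ include the problem of counting
downsets, which represents the \nBIS-equivalent case of the Boolean trichotomy
of Dyer, Goldberg and Jerrum. We give a randomised approximation scheme whose
running time is a polynomial multiplied by $\exp(O(n\log^2n/s))$. It is
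therefore fully polynomial when $s=\Omega(n\log n)$, whereas comparison with
volume requires width about~$n^2$. For acyclic systems the extra factor is
$2^{O(n/s)}$. This yields an FPRAS for the order polynomial of any
$n$-element partial order at arguments $\Omega(n/\log n)$, and an FPRAS for the
number of weak orders extending any partial order. In the other direction, for
every fixed $\alpha<1$, the problem remains \nBIS-equivalent on systems of
width at least~$n^\alpha$. The threshold is thus at width $n^{1+o(1)}$, unless
\nBIS itself has an FPRAS. That last question is not settled here.
\end{abstract}

\section{Introduction}

This paper is about the middle class of the approximation trichotomy for
Boolean \nCSP, and about what happens to that class when the domain grows.

Dyer, Goldberg and Jerrum~\cite{dgj} showed that every Boolean counting
constraint satisfaction problem is exactly solvable in polynomial time, or is
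as hard to approximate as \nSAT, or is equivalent in approximation complexity
to \nBIS, the problem of counting independent sets in a bipartite graph. The
middle case is that of monotone constraints, meaning implications and
constants. Two problems from~\cite{bis} represent it.

\prob{\nBIS.}{A bipartite graph.}{The number of its independent sets.}
\prob{\downsets.}{A finite partial order $P$.}{The number of downward-closed
subsets of~$P$.}

A downset of $P$ is the same thing as an order-preserving map from $P$ to a
two-element chain. Let $\Omega_P(K)$ denote the number of order-preserving maps
from $P$ to $\{1,\ldots,K\}$; this is the \emph{order polynomial} of~$P$. At
$K=2$ we have \downsets, for which no fully polynomial randomised approximation
scheme (FPRAS) is known. As $K\to\infty$, evaluating $\Omega_P(K)$ amounts to
counting the linear extensions of~$P$, and this does have an
FPRAS~\cite{dfk,kk,bd}. So the difficulty of the middle class disappears
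somewhere between the Boolean domain and the continuous one. We show that it
disappears when $K$ is roughly the number of variables, and that the same is
true for arbitrary systems of difference constraints.

The main question left by~\cite{dgj} is whether \nBIS has an FPRAS. We do not
answer it. On Boolean instances our algorithm is no faster than exhaustive
search.

\subsection{Monotone constraints}

Write $\Implies=\{(0,0),(0,1),(1,1)\}$, $\delta_0=\{(0)\}$ and
$\delta_1=\{(1)\}$. For a set $\Gamma$ of Boolean relations, $\nCSP(\Gamma)$
asks for the number of satisfying assignments of a conjunction of constraints
drawn from~$\Gamma$. The part of the trichotomy that concerns us is the
following. (The notation $\equalAP$ is explained in Section~\ref{sec:ap}.)

\begin{theorem}[Dyer, Goldberg and Jerrum~\cite{dgj}; Dyer, Goldberg,
Greenhill and Jerrum~\cite{bis}]
\label{thm:dgj}
\[
\nCSP(\{\Implies,\delta_0,\delta_1\})\equalAP\nBIS\equalAP\downsets.
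\]
\end{theorem}

The fastest algorithm for these problems that we know of in the literature is
due to Liu and Yin~\cite{ly}. At fixed accuracy it approximates \nBIS on
$n$~vertices in time $\exp(O(n^{1/3}\log^{4/3}n))$.

Over the integers, the natural monotone constraints are the \emph{difference
constraints} $x_j-x_i\le b$, where $i\ne j$ and $b\in\mathbb Z$. A
\emph{system} is a finite set of such constraints on variables
$x_1,\ldots,x_n$, with $n\ge2$. Adding a constant to every variable preserves
solutions, so we call $x_n$ the \emph{anchor} and say that a solution is
\emph{anchored} if $x_n=0$. Constraints involving the anchor then act as upper
and lower bounds.

\prob{\nDIFF.}{A system $I$, with its numbers written in unary, having at least
one and at most finitely many anchored integer solutions.}{The number $N(I)$ of
anchored integer solutions.}

The conditions on $I$ can be checked by computing shortest paths. The anchored
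solutions are the lattice points of an \emph{alcoved polytope}~\cite{lp}. The
\emph{width} of~$I$ is
\[
s=\min_{i\ne j}\Bigl(\max_x\,(x_j-x_i)-\min_x\,(x_j-x_i)\Bigr),
\]
where $x$ ranges over solutions. If $s=0$ then a variable can be eliminated by
substitution, so we shall assume that $s\ge1$. A system is \emph{acyclic} if
there is no directed cycle in the graph which has an arc $i\to j$ for each
constraint $x_j-x_i\le b$ not involving the anchor.

For example, given a partial order $P$ and an integer $K\ge1$, let $I(P,K)$
have a variable $x_v$ for each $v\in P$ and one further variable $x_n$. Its
constraints are $0\le x_v-x_n\le K$ for all~$v$, and $x_u\le x_v$ whenever
$u\prec v$. This system is acyclic, and it has $\Omega_P(K+1)$ anchored
solutions. Its width is~$K$: to see this, consider the solutions that take the
value $K$ on an upward-closed set and $0$ elsewhere.

The standard way to count lattice points in a large polytope is to sample a
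real point and round it. Kannan and Vempala~\cite{kv} showed that this succeeds
when the polytope contains a ball of radius of order $n\sqrt{\log m}$, where $m$
is the number of facets. A system of width $s$ is only guaranteed to contain a
ball of radius of order $s/n$, so the method needs $s$ to be about~$n^2$. The
loss is real. If $P$ is a $k$-element chain and $K\ge k$, then $I(P,K)$ has
$\binom{K+k}{k}$ anchored solutions and volume $K^k/k!$, and the ratio of these
is $\exp(\Theta(k^2/K))$. We know of no earlier approximation scheme for
general systems, or for general order polynomials, below this quadratic scale.

\subsection{Approximation schemes and reductions}
\label{sec:ap}

Our terminology is that of~\cite{bis}. A \emph{randomised approximation scheme}
for a function $f$ receives an instance $I$ and a tolerance
$\epsilon\in(0,1)$. With probability at least $3/4$ it returns a number between
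$e^{-\epsilon}f(I)$ and $e^{\epsilon}f(I)$. It is an \emph{FPRAS} if its running
time is polynomial in $|I|$ and $1/\epsilon$.

We write $f\redAP g$ if there is such a polynomial-time scheme for $f$ that may
call an approximation scheme for $g$ as an oracle, with inverse-polynomial
tolerances. We write $f\equalAP g$ if there are reductions both ways. An FPRAS
for $g$ gives one for $f$ whenever $f\redAP g$.

\subsection{Notation for systems}
\label{sec:notation}

Fix a system. Let $L\subseteq\mathbb Z^n$ be its set of solutions, let $L_0$ be
the set of anchored solutions, and put $N=|L_0|$. We write $\one_A$ for the
indicator vector of $A\subseteq[n]=\{1,\ldots,n\}$, and we write $\one$ for
$\one_{[n]}$ and $e_i$ for $\one_{\{i\}}$. Vectors are compared componentwise.
The set $L$ is closed under componentwise minimum~$\wedge$ and maximum~$\vee$,
and $L+\one=L$. Define
\[
d(i,j)=\max_{x\in L}\,(x_j-x_i),\qquad w(i,j)=d(i,j)+d(j,i),\qquad
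R=\max_i w(i,n).
\]
Thus $s=\min_{i\ne j}w(i,j)$. The function $d$ satisfies the triangle
inequality, and $L$ is exactly the set of integer vectors with
$x_j-x_i\le d(i,j)$ for all $i,j$. A shortest-path computation finds $d$ and a
member of~$L_0$. Since the input is in unary, $R$ and all the $|d(i,j)|$ are
polynomially bounded.

\subsection{Our result}

\begin{theorem}
\label{thm:main}
Let $n$ denote the number of variables of a system $I$, and $s\ge1$ its width.
\begin{enumerate}
\item \nDIFF has a randomised approximation scheme with running time
\[
\poly(|I|,1/\epsilon)\cdot\exp\bigl(O(n\log^2n/s)\bigr).
\]
\item On acyclic systems, there is a scheme with running time
$\poly(|I|,1/\epsilon)\cdot2^{O(n/s)}$.
\item Fix $\alpha\in(0,1)$. The restriction of \nDIFF to systems with
$s\ge n^\alpha$ is AP-interreducible with \nBIS. This remains true for systems
of the form $I(P,K)$.
\end{enumerate}
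\end{theorem}

In particular, for any fixed $c>0$, there is an FPRAS for systems of width at
least $cn\log n$. There is also one for $\Omega_P(K)$, with $K$ in unary,
whenever $K\ge c|P|/\log|P|$. By Part~(iii), the exponent~$1$ in these bounds
cannot be lowered unless \nBIS has an FPRAS.

One consequence needs no hypothesis on the instance at all. A \emph{weak
extension} of $P$ is a ranking of its elements, with ties allowed, in which $u$
is ranked no higher than $v$ whenever $u\prec v$. Equivalently, it is a chain
$\emptyset=D_0\subsetneq D_1\subsetneq\cdots\subsetneq D_b=P$ of downsets, of
any length.

\begin{corollary}
\label{cor:weak}
There is an FPRAS for counting the weak extensions of a partial order.
\end{corollary}

The proof of Theorem~\ref{thm:main} has four ingredients.
\begin{enumerate}[label=(\arabic*)]
\item We let the anchor move, and show that the resulting single-site Markov
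chain mixes as soon as there is \emph{one} family of paths of low congestion,
leading from solutions $x$ to their translates $x+\one$
(Section~\ref{sec:sampling}). No paths between arbitrary pairs of states are
needed. The argument combines monotone coupling and a linear statistic, as used
by Propp and Wilson~\cite{pw} and Wilson~\cite{wilson}, with the notion of
congestion from the theory of canonical paths~\cite{sinclair}. Comparing a
function with its translates is also the idea behind the sliding method for
elliptic equations~\cite{bn}.
\item The same paths control a self-reduction from counting to sampling, in the
manner of Jerrum, Valiant and Vazirani~\cite{jvv} (Section~\ref{sec:counting}).
\item For acyclic systems the paths follow a topological order. Their analysis
uses a log-concavity property which is known for order polynomials;
see~\cite{cpp} (Section~\ref{sec:acyclic}).
\item For general systems the order must depend on $x$, and yet be recoverable
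from any point on the path (Section~\ref{sec:general}). We construct it by
growing balls of random radius, as in low-diameter
decompositions~\cite{bartal,bnw}, around random pivots, as in the
divide-and-conquer algorithm of~\cite{fhp} for strong components.
\end{enumerate}

\section{The parts of the argument}

\subsection{Two reductions}

We begin with the reductions to and from \nBIS.

\begin{lemma}
\label{lem:easy}
$\nDIFF\redAP\nBIS$.
\end{lemma}

\begin{proof}
Let $B$ be the largest of the numbers $|d(i,j)|$ and the absolute values of the
right-hand sides of the constraints. For $i\in[n]$ and $|t|\le2B+1$, introduce a
Boolean variable $y_{i,t}$, intended to mean that $x_i\ge t$. Impose
$\Implies(y_{i,t+1},y_{i,t})$ for consecutive values of~$t$. Fix $y_{i,t}=1$ for
$t\le-d(i,n)$ and $y_{i,t}=0$ for $t>d(n,i)$. The satisfying assignments so far
encode the integer vectors with $-d(i,n)\le x_i\le d(n,i)$ for all~$i$.

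For each constraint $x_j-x_i\le b$ and each $|t|\le B$, add
$\Implies(y_{j,t},y_{i,t-b})$. The satisfying assignments now correspond
bijectively to~$L_0$, and the result follows from Theorem~\ref{thm:dgj}.
\end{proof}

\begin{lemma}
\label{lem:hard}
Fix $\alpha\in(0,1)$. Then \downsets is AP-reducible to \nDIFF restricted to
systems $I(P,K)$ with $K\ge(|P|+1)^\alpha$.
\end{lemma}

\begin{proof}
Let $Q$ be a partial order with $m$ elements and $Z\ge1$ downsets, and let
$\epsilon$ be the tolerance. For an integer $K\ge1$ to be chosen later, put
\[
M=\bigl\lceil11\ln\bigl(32(K+1)^{m+3}/\epsilon\bigr)\bigr\rceil.
\]
Build $P$ from a chain $a_0\prec a_1\prec\cdots\prec a_K$. For each $k\in[K]$,
place $M$ new, mutually incomparable elements between $a_{k-1}$ and~$a_k$. Also
place a copy of $Q$ between $a_0$ and~$a_1$.

Fix the values of the chain in $\{0,\ldots,K\}$, and let $g_k\ge0$ be the
difference between the values of $a_k$ and $a_{k-1}$. Then $\sum_kg_k\le K$, and
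the number of extensions to all of $P$ is
\[
\Omega_Q(g_1+1)\prod_{k=1}^K(g_k+1)^M.
\]
Exactly one assignment to the chain has $g_k=1$ for all~$k$, and it contributes
$2^{KM}Z$.

To bound the other contributions, let $c(g)=\frac12(g+1)e^{(1-g)/2}$. We have
$c(1)=1$, and $c(g)\le0.91$ for every other integer $g\ge0$. Since
$\sum_kg_k\le K$, we have $\prod_k(g_k+1)\le2^K\prod_kc(g_k)$. There are at most
$K+1$ values for~$a_0$, and $\Omega_Q(g_1+1)\le(K+1)^m$. After division by
$2^{KM}$, the other assignments therefore contribute at most
\[
(K+1)^{m+1}\Bigl(\bigl(1+K\cdot0.91^M\bigr)^K-1\Bigr)
\le2(K+1)^{m+3}\,0.91^M\le\epsilon/16,
\]
where we used $0.91^{11}<1/e$. Hence
\[
Z\le2^{-KM}N(I(P,K))\le(1+\epsilon/16)Z,
\]
and one oracle call with tolerance $\epsilon/2$ is enough.

Finally, $|P|+1\le4KM$, so the condition on $K$ holds if $K^{1-\alpha}\ge4M$.
Since $M=O((m+1)\log(K+1)+\log(1/\epsilon))$, this is achieved by a value of $K$
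that is polynomial in $m$ and $1/\epsilon$.
\end{proof}

\subsection{The main tool: sweeps}
\label{sec:sweeps}

Let $x\in L$. An ordering of $[n]$ is \emph{admissible} for $x$ if
$x+\one_A\in L$ for every initial segment $A$ of the ordering. Raising the
variables one at a time in this order takes $x$ to $x+\one$ without leaving~$L$.

A \emph{sweep} consists of a non-empty set $G\subseteq L$ with $G+\one=G$,
together with an admissible ordering $\sigma_x$ for each $x\in G$, such that
$\sigma_{x+\one}=\sigma_x$. For $0\le k\le n$, let $x^{[k]}$ be the result of
raising the first $k$ variables in the order~$\sigma_x$. The \emph{congestion}
of the sweep is
\[
\kappa=\max_{y\in L,\ 0\le k<n}\ \bigl|\{x\in G:x^{[k]}=y\}\bigr|.
\]
Writing $G_0=G\cap L_0$, we define the \emph{cost} of the sweep to be
$\kappa N/|G_0|$.

Our algorithm never constructs a sweep. It only needs an upper bound on the cost
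of the best one.

\subsection{From sweeps to sampling}
\label{sec:sampling}

\begin{lemma}
\label{lem:sample}
There is an algorithm with the following property. Given a system that has a
sweep of cost at most~$\Lambda$, the number $\Lambda$, and $\eta\in(0,1/2)$, it
returns a member of $L_0$ whose distribution is within variation distance $\eta$
of uniform. It simulates $O(n^4R^3\Lambda\log(1/\eta))$ single-site moves.
\end{lemma}

\begin{proof}
Let $H=16R$ and $\widetilde L=\{x\in L:0\le x_n<H\}$. This set is closed under
$\wedge$ and~$\vee$, and has $HN$ elements. Consider the following Markov chain
on~$\widetilde L$. With probability $1/2$, do nothing. Otherwise, choose
$i\in[n]$ and a sign uniformly at random, and move from $x$ to $x\pm e_i$ if
that point lies in~$\widetilde L$. The transition matrix $W$ is symmetric, so
the uniform distribution $\pi$ is stationary, and the eigenvalues of $W$ lie
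in $[0,1]$.

If $x\ge y$ and the same move is attempted at both, then the order is
preserved. Indeed, an upward move at $i$ could only destroy the order if
$x_i=y_i$ and $y+e_i\in\widetilde L$. In that case
$x+e_i=x\vee(y+e_i)\in\widetilde L$, so $x$ moves too. Downward moves are
similar.

Put $S(x)=\sum_ix_i$. Let $T=\lceil32n^4H^3\Lambda\rceil$, and let $f=W^TS$,
where $W^T$ is the $T$th power of~$W$. So $f(x)$ is the expected value of $S$
after $T$ steps from~$x$. By the coupling just described, $f$ is increasing.

\medskip\noindent{\bf Step 1: the increments of $f$ have a small sum.}\quad
Let
\[
\Delta=\sum\bigl(f(y+e_i)-f(y)\bigr),
\]
summed over all pairs $(y,i)$ with $y,y+e_i\in\widetilde L$. Every term is
non-negative. Each possible move has probability $1/(4n)$ and changes $S$ by
exactly~$1$. So the usual formula for the Dirichlet form gives
\[
\frac{\Delta}{4nHN}=\langle f,(\mathrm{Id}-W)S\rangle_\pi
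=\langle S,(\mathrm{Id}-W)W^TS\rangle_\pi\le\frac{\Var_\pi S}{T+1}.
\]
The inequality holds because $\mathrm{Id}-W$ annihilates constants and
$(1-\lambda)\lambda^T\le1/(T+1)$ for $\lambda\in[0,1]$. The values of $S$ lie in
an interval of length $n(H+R)\le2nH$, so $\Var_\pi S\le n^2H^2$. Thus
\begin{equation}
\label{eq:Delta}
\Delta\le4n^3H^3N/(T+1).
\end{equation}

\medskip\noindent{\bf Step 2: $f$ is almost constant on the central
states.}\quad
Take a sweep of cost at most $\Lambda$, with congestion~$\kappa$. For
$0\le h<H$, let $g(h)$ be the average of $f(x+h\one)$ over $x\in G_0$. Following
the sweep from $x$ all the way to $x+(H-1)\one$, we obtain
\[
g(H-1)-g(0)=\frac1{|G_0|}\sum_{k=0}^{n-1}\
\sum_{\substack{x\in G\\0\le x_n\le H-2}}
\bigl(f(x^{[k+1]})-f(x^{[k]})\bigr).
\]
All the points in this sum lie in~$\widetilde L$. For each $k$, a given term of
$\Delta$ occurs at most $\kappa$ times. By~\eqref{eq:Delta},
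\begin{equation}
\label{eq:osc}
g(H-1)-g(0)\le\frac{n\kappa\Delta}{|G_0|}\le\frac{4n^4H^3\Lambda}{T+1}\le\frac18.
\end{equation}

Call $y\in\widetilde L$ \emph{central} if $R\le y_n\le H-1-R$. Any two anchored
solutions differ by at most $R$ in each coordinate. So a central $y$ satisfies
$x\le y\le x+(H-1)\one$ for \emph{every} $x\in L_0$. Since $f$ is increasing, it
follows that
\begin{equation}
\label{eq:sandwich}
g(0)\le f(y)\le g(H-1)\qquad\text{for all central }y.
\end{equation}

\medskip\noindent{\bf Step 3: coupling.}\quad
Let $y$ and $z$ be central. Then so are $y\wedge z$ and $y\vee z$. Run the chain
from all four points, attempting the same moves. The copies started at $y$ and
$z$ stay between the other two. If the outer two copies differ at time~$T$, then
their values of $S$ differ by at least~$1$. By \eqref{eq:osc}
and~\eqref{eq:sandwich}, the copies started at $y$ and $z$ therefore differ at
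time $T$ with probability at most
\[
f(y\vee z)-f(y\wedge z)\le1/8.
\]

Now define a \emph{round}, which takes $x\in L_0$ to a random member of~$L_0$.
Choose $h$ uniformly from $\{0,\ldots,H-1\}$, run the chain for $T$ steps from
$x+h\one$, and translate the result so that it is anchored. A round preserves
the uniform distribution on~$L_0$. If rounds from two starting points use the
same $h$, then both lifted points are central with probability $1-2R/H=7/8$.
The rounds can thus be coupled to agree with probability at least $3/4$. After
$r$ rounds the variation distance from uniform is at most $4^{-r}$, and the
lemma follows.
\end{proof}

The proof also bounds the spectral gap of a more familiar chain. By the
\emph{single-site dynamics} on $L_0$ we mean the chain that attempts the same
moves as $W$, accepts a move whenever the result is in~$L$, and then translates
the result so that it is anchored.

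\begin{observation}
If a system has a sweep of cost $\Lambda$, then its single-site dynamics has
spectral gap $\Omega(1/(n^4R^3\Lambda))$.
\end{observation}

\begin{proof}
The transition matrix of a round is symmetric. By the coupling above, its second
eigenvalue is at most $1/4$. Extend a function $\phi$ on $L_0$ to $\widetilde L$
so that it is invariant under translation. Then
\[
\tfrac34\Var\phi\le\langle\phi,(\mathrm{Id}-W^T)\phi\rangle_\pi
\le T\,\langle\phi,(\mathrm{Id}-W)\phi\rangle_\pi.
\]
Each move of the single-site dynamics gives rise to at most $H$ moves of~$W$.
So the last inner product is at most the Dirichlet form of $\phi$ for the
single-site dynamics.
\end{proof}

\subsection{From sampling to counting}
\label{sec:counting}

Given a system $I$, replace the constraints that involve the anchor by the
\emph{box constraints}
\[
-d(i,n)\le x_i-x_n\le d(n,i)\qquad(i<n).
\]
Among the remaining constraints, keep only the strongest for each ordered pair
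of variables. Neither change affects~$L$. A \emph{relaxation} of $I$ is any
system obtained from this one by increasing the right-hand sides of some
constraints that do not involve the anchor. A relaxation has the same value of
$R$ as~$I$, and its width is at least that of~$I$. It is acyclic if $I$ is.

\begin{lemma}
\label{lem:count}
Suppose that we are given $I$ and a number $\Lambda$ such that every relaxation
of $I$ has a sweep of cost at most~$\Lambda$. Then there is a randomised
approximation scheme for $N(I)$ running in time
$\poly(|I|,\Lambda,1/\epsilon)$.
\end{lemma}

\begin{proof}
A constraint $x_j-x_i\le b$ has $b\ge d(i,j)$. It is implied by the box
constraints once $b\ge d(i,n)+d(n,j)$, and the triangle inequality gives
\[
d(i,n)+d(n,j)-d(i,j)\le w(i,n)\le R.
\]
So, by increasing one right-hand side by $1$ at a time, we obtain a sequence of
relaxations $I_0,\ldots,I_m$, with $m\le n^2R$, such that
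\[
N(I_0)=N(I)\qquad\text{and}\qquad N(I_m)=\prod_{i<n}(w(i,n)+1).
\]

We claim that $N(I_{t-1})/N(I_t)\ge1/(n\Lambda)$ for each~$t$. Suppose that the
constraint $x_j-x_i\le b$ of $I_{t-1}$ becomes $x_j-x_i\le b+1$ in~$I_t$. Take a
sweep of $I_t$ with congestion $\kappa$ and cost at most~$\Lambda$, and consider
$x\in G_0$. Either $x$ is a solution of $I_{t-1}$, or $x_j-x_i=b+1$. In the
second case $i$ must precede $j$ in~$\sigma_x$. If $i$ is in position $k<n$,
then $x^{[k]}$ is a solution of $I_{t-1}$. The number $k$ and the anchored
translate of $x^{[k]}$ together determine $x$ up to $\kappa$ possibilities.
Hence
\[
|G_0|\le N(I_{t-1})+(n-1)\kappa N(I_{t-1})\le n\kappa N(I_{t-1}).
\]
Since $|G_0|\ge\kappa N(I_t)/\Lambda$, the claim follows.

The ratio $N(I_{t-1})/N(I_t)$ is the probability that a uniform anchored
solution of $I_t$ satisfies $I_{t-1}$. By the claim, Lemma~\ref{lem:sample} and
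Chebyshev's inequality, polynomially many samples estimate it to within a factor
$e^{\pm\epsilon/m}$, with failure probability at most $1/(4m)$. We return
$N(I_m)$ multiplied by these $m$ estimates.
\end{proof}

\subsection{Sweeps for acyclic systems}
\label{sec:acyclic}

We use Daykin's inequality~\cite{daykin}. It states that any two finite subsets
$X$ and $Y$ of a distributive lattice satisfy
$|X|\,|Y|\le|X\wedge Y|\,|X\vee Y|$, where
$X\wedge Y=\{x\wedge y:x\in X,\ y\in Y\}$ and $X\vee Y$ is defined similarly.

\begin{lemma}
\label{lem:acyclic}
An acyclic system of width $s\ge1$ has a sweep of cost at most $2^{2n/s}$.
\end{lemma}

\begin{proof}
For $k\ge0$, let
\[
A_k=\{x\in L_0:x_i\le d(n,i)-k\text{ for all }i<n\},
\]
so that $A_0=L_0$. Let $G$ consist of all translates of members of~$A_1$. Use
the same ordering for every $x\in G$: first the variables other than the anchor,
in topological order, and then the anchor.

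This ordering is admissible. If $x_j-x_i\le b$ does not involve the anchor, then
$i$ is raised before~$j$. Lower bounds on $x_i-x_n$ are respected because the
anchor is raised last, and upper bounds are respected by the definition
of~$A_1$. Since the ordering is fixed, the congestion is~$1$. The cost is
therefore $|A_0|/|A_1|$.

We show next that the sequence $|A_k|$ is log-concave. Let $u=\one-e_n$ and
$k\ge1$, and put $X=A_{k+1}+u$ and $Y=A_{k-1}$. Then $X\subseteq A_k$, so
$X\wedge Y\subseteq A_k$. For $x\in A_{k+1}$ and $y\in A_{k-1}$, consider
$x\vee(y-u)$. Both $x$ and $y-u$ satisfy the constraints not involving the
anchor, and the upper bounds that define~$A_k$. Also $x$ satisfies the lower
bounds. So $x\vee(y-u)\in A_k$, which shows that $X\vee Y\subseteq A_k+u$.
Daykin's inequality now gives
\[
|A_{k-1}|\,|A_{k+1}|\le|A_k|^2.
\]

Finally, let $z$ be the least element of~$L_0$, so that
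$z_i=-d(i,n)\le d(n,i)-s$ for $i<n$. Put $h=\lceil s/2\rceil$. Averaging and
rounding down both preserve difference constraints with integer right-hand
sides. Hence $x\mapsto\lfloor(x+z)/2\rfloor$ maps $A_0$ into~$A_h$. Each point
has at most $2^n$ preimages, so $|A_h|\ge2^{-n}|A_0|$. By log-concavity,
\[
\bigl(|A_1|/|A_0|\bigr)^h\ge|A_h|/|A_0|\ge2^{-n},
\]
and the cost is at most $2^{n/h}\le2^{2n/s}$.
\end{proof}

\subsection{Sweeps for general systems}
\label{sec:general}

For $x\in L$, define the \emph{slack}
\[
\ell_x(i,j)=d(i,j)-(x_j-x_i).
\]
It is a non-negative integer, it satisfies the triangle inequality, and it does
not change when $x$ is translated. We need three further properties.
\begin{enumerate}[label=(S\arabic*)]
\item If $i\ne j$, then $\ell_x(i,j)+\ell_x(j,i)=w(i,j)\ge s$.
\item An ordering is admissible for $x$ if $i$ precedes $j$ whenever $i\ne j$
and $\ell_x(i,j)=0$.
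\item If $y=x+\one_A\in L$, then $|\ell_y(i,j)-\ell_x(i,j)|\le1$ for all $i$
and~$j$.
\end{enumerate}
For (S2), note that raising a set $A$ reduces $\ell_x(i,j)$ only when $j\in A$
and $i\notin A$, and then only by~$1$. The other two properties are immediate.

By (S1) and (S2), every solution has an admissible ordering. The difficulty is
to choose the orderings so that few paths pass through any one point. In view
of~(S3), we look for a rule whose outcome is hardly affected when each slack
changes by~$1$.

\begin{lemma}
\label{lem:general}
A system of width $s\ge1$ has a sweep of cost at most
$\exp\bigl(O(1+n\log^2n/s)\bigr)$, where the implied constant is absolute.
\end{lemma}

\begin{proof}
Suppose first that $s<12\ln n$. Take $G=L$ and any admissible orderings that are
invariant under translation. The congestion is at most~$2^n$, which is within
the stated bound.

From now on assume that $s\ge12\ln n$. Put
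\[
D=\lfloor(s-1)/2\rfloor,\qquad q=(2\ln n)/D,\qquad a=e^{-q}.
\]
Then $2D<s$, $D\ge s/3$, $q\le1$ and $a^D=n^{-2}$.

\medskip\noindent{\bf The orderings.}\quad
Independently for every non-empty $C\subseteq[n]$, choose a \emph{pivot} $u_C$
uniformly from $C$, and an independent \emph{radius}
$\rho_C\in\{0,\ldots,D\}$ with
\[
\Pr(\rho_C\ge r)=a^r\qquad(0\le r\le D).
\]
These choices do not depend on~$x$. Define a list $\Order_x(C)$ recursively. The
list $\Order_x(\emptyset)$ is empty. For non-empty~$C$, write $u=u_C$ and
$\rho=\rho_C$, and let
\[
B=\{j\in C\setminus\{u\}:\ell_x(u,j)\le\rho\}.
\]
Then $\Order_x(C)$ consists of $\Order_x(C\setminus(B\cup\{u\}))$, followed
by~$u$, followed by $\Order_x(B)$. We say that the members of $B$ are
\emph{captured} in this call. Let $\sigma_x=\Order_x([n])$. Clearly
$\sigma_{x+\one}=\sigma_x$.

To see that $\sigma_x$ is admissible, suppose that $i\ne j$ and
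$\ell_x(i,j)=0$. Consider the call that puts $i$ and $j$ into different parts.
If $i=u$ then $j\in B$, so $i$ comes first. If $i\notin B\cup\{u\}$ then again
$i$ comes first. The remaining case, $i\in B$, cannot occur. For then
$\ell_x(u,j)\le\rho$ by the triangle inequality, so $j\notin B$ forces $j=u$.
That would give $\ell_x(u,i)+\ell_x(i,u)\le D<s$, contrary to~(S1).
Admissibility now follows from~(S2).

\medskip\noindent{\bf Recovering the ordering.}\quad
In a call with arguments $C$, $u$ and $\rho$, say that $j\in C\setminus\{u\}$ is
\emph{critical} if
\[
\rho-1\le\ell_x(u,j)\le\rho+2.
\]
Let $M(x)$ be the number of critical elements, summed over all calls made in
computing~$\sigma_x$.

Suppose that we know $y=x^{[k]}$ and $k$, but not~$x$. We can replay the
recursion as follows. By (S3), an element $j$ is captured if
$\ell_y(u,j)\le\rho-1$, and it is not captured if $\ell_y(u,j)\ge\rho+2$. For
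any other $j$, we read one bit of advice that says whether it is captured.
By~(S3) again, such a $j$ is critical. So at most $M(x)$ bits are read. They
determine $\sigma_x$, and hence~$x$. Consequently, for each $y$, $k$ and $M_0$,
\begin{equation}
\label{eq:decode}
\bigl|\{x\in L:M(x)\le M_0\text{ and }x^{[k]}=y\}\bigr|\le2^{M_0}.
\end{equation}

\medskip\noindent{\bf Few elements are critical.}\quad
Fix $x\in L$ and $j\in[n]$, and write $\ell$ for~$\ell_x$. The calls whose sets
contain $j$ form a strictly decreasing sequence of at most $n$ sets, which ends
when $j$ is the pivot. Whether a set $C$ is reached depends only on the choices
made for larger sets. So, given the earlier calls in the sequence, $u_C$ and
$\rho_C$ have their original distribution. All probabilities in the next two
paragraphs are conditional on these earlier calls.

For $u\ne j$, let $\theta_u=a^{\ell(u,j)}$ if $\ell(u,j)\le D$, and let
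$\theta_u=0$ otherwise. For a set $C$ containing $j$, let
\[
\Phi(C)=\sum_{u\in C\setminus\{j\}}\theta_u.
\]
The probability that $j$ is captured in the call on $C$ is $\Phi(C)/|C|$. If the
pivot is $u\ne j$, then $j$ is critical exactly when
$\ell(u,j)-2\le\rho\le\ell(u,j)+1$. When $\ell(u,j)\le D-2$, this has
probability at most $(a^{-2}-a^2)\theta_u\le8q\theta_u$. Otherwise it has
probability at most $a^{D-3}\le e^3n^{-2}$. Therefore
\begin{equation}
\label{eq:critical}
\Pr(j\text{ is critical})\le8q\,\Pr(j\text{ is captured})+e^3n^{-2}.
\end{equation}

We next show that a capture halves $\Phi$ on average. The probability that the
pivot is $u$ and $j$ is captured is $\theta_u/|C|$. In that event, every
$v\in B$ satisfies $v\ne u$ and $\ell(u,v)\le D$. Since $2D<s$, property (S1)
shows that distinct $u$ and $v$ cannot satisfy both $\ell(u,v)\le D$ and
$\ell(v,u)\le D$. Hence
\[
\E\bigl[\Phi(B);\ j\text{ is captured}\bigr]
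\le\frac1{|C|}\sum_{\substack{u,v\in C\setminus\{j\},\ u\ne v\\ \ell(u,v)\le D}}
\theta_u\theta_v\le\frac{\Phi(C)^2}{2|C|},
\]
and so $\E[\Phi(B)\mid j\text{ is captured}]\le\Phi(C)/2$.

Consider the potential $\ln(1+n^2\Phi(C))$ of the current set containing~$j$,
taking it to be $0$ after $j$ has been the pivot. It starts at no more than
$\ln(1+n^3)\le4\ln n$, never increases, and is never negative. A capture is
possible only if $\Phi(C)\ge a^D=n^{-2}$. By Jensen's inequality, the expected
decrease in the potential, given a capture, is then at least
\[
\ln\frac{1+n^2\Phi(C)}{1+n^2\Phi(C)/2}\ge\ln\frac43>\frac14.
\]
So the expected number of times that $j$ is captured is at most $16\ln n$.
Summing~\eqref{eq:critical} over the calls containing $j$, and then over~$j$, we
obtain
\[
\E\,M(x)\le128\,qn\ln n+e^3\le768\,\frac{n\ln^2n}{s}+21.
\]

\medskip\noindent{\bf The sweep.}\quad
Let $M_0$ be twice this last bound. By Markov's inequality, each $x\in L_0$ has
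$M(x)\le M_0$ with probability at least $1/2$. We may therefore fix the pivots
and radii so that this holds for at least half of~$L_0$. Take
$G=\{x\in L:M(x)\le M_0\}$, which is invariant under translation.
By~\eqref{eq:decode}, the resulting sweep has congestion at most $2^{M_0}$, and
hence cost at most $2^{M_0+1}$.
\end{proof}

\section{Assembling the parts: the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every relaxation of $I$ has $n$ variables and width at least~$s$. So, by
Lemma~\ref{lem:general}, we may apply Lemma~\ref{lem:count} with
$\Lambda=\exp(O(1+n\log^2n/s))$. This proves Part~(i).

If $I$ is acyclic, then so are its relaxations. By Lemma~\ref{lem:acyclic} we
may then take $\Lambda=2^{2n/s}$, which proves Part~(ii).

For Part~(iii), the reduction to \nBIS is Lemma~\ref{lem:easy}. The system
$I(P,K)$ has $|P|+1$ variables and width~$K$, so the reduction from \nBIS
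follows from Theorem~\ref{thm:dgj} and Lemma~\ref{lem:hard}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Let $P$ have $n\ge1$ elements, and let $c_b$ be the number of its weak
extensions with $b$ ranks. Then $\Omega_P(K)=\sum_bc_b\binom Kb$. Since
$\sum_{K\ge0}\binom Kb2^{-K-1}=1$ for every~$b$, the number that we want is
\[
Z=\sum_bc_b=\sum_{K\ge1}t_K,\qquad\text{where }t_K=2^{-K-1}\Omega_P(K).
\]

By a theorem of Stanley~\cite[Section~3.15]{stanley}, there are non-negative
integers $h_0,\ldots,h_{n-1}$ such that
$\Omega_P(K)=\sum_jh_j\binom{K+n-1-j}{n}$. When $K$ increases by~$1$, a non-zero
term of this sum is multiplied by $(K+n-j)/(K-j)$. It follows that
$t_{K+1}\ge2t_K$ for $K\le n/3$, and that $t_{K+1}\le\frac23t_K$ for $K\ge4n$.

Let $r=\lceil\log_2(12/\epsilon)\rceil$. The terms with
$K<\lfloor n/3\rfloor-r$ or $K>4n+2r$ sum to at most
$3\cdot2^{-r}Z\le\epsilon Z/4$, and we discard them. Every remaining $K$
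satisfies $n/K=O(r)$, so that $2^{O(n/K)}$ is polynomial in $1/\epsilon$. We
have $\Omega_P(1)=1$. For $K\ge2$, apply Theorem~\ref{thm:main}(ii) to
$I(P,K-1)$ with tolerance $\epsilon/2$, taking the median of several runs to
reduce the failure probability. The sum of the resulting estimates of the $t_K$
is the required approximation to~$Z$.
\end{proof}

\end{document}
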